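\documentclass[twocolumn,amsmath,amssymb,nofootinbib,eqsecnum,prb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Columnar order and the fate of the $c=3/2$ point\\
in the interacting three coloring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter's three coloring model has a rich phase diagram when neighboring
chiralities interact. For equal couplings $x=\tanh J$, transfer-matrix
calculations have suggested that the antiferromagnetic order ends at a
supersymmetric $c=3/2$ point at $x\simeq-0.25$, followed by an unexplained
regime of varying central charge. Here we prove that the model has long-range
order and exponentially small domain walls for all $x\le-1/4$. From a second
theorem we deduce that this order cannot end at a conformal point with $c<2$,
wherever that point may lie. We then combine an exact correlation inequality
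with the renormalization group to classify the phases for weak color-dependent
couplings. The ordered phase reaches the non-interacting point in a spike of
width $|J|^{1+3/\sqrt{10}}$, and the $c=2$ phase is a cone confined to
non-negative couplings.
\end{abstract}

\maketitle

\section{Introduction}

In 1970 Baxter counted the colorings of the bonds of the honeycomb lattice in
which three different colors meet at every vertex~\cite{Baxter}. The model is
critical, with central charge $c=2$ and a hidden SU(3)
symmetry~\cite{Reshetikhin,Kondev}. It describes ground states of kagome
antiferromagnets~\cite{Huse}, foldings of the triangular lattice~\cite{DFG},
and superconducting arrays~\cite{CPC}.

The effect of an antiferromagnetic (AFM) coupling $J<0$ between vertex
chiralities has remained controversial. Following Huse and
Rutenberg~\cite{Huse}, Castelnovo, Pujol and Chamon~\cite{CPC} wrote down
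color-symmetric renormalization group (RG) equations and proposed that any
$J<0$ orders the system. Lattice calculations have instead placed the onset of
order at finite coupling. The cluster variation method gives
$J=-0.284$~\cite{Cirillo}, and a transfer-matrix study gives
$J=-0.270(2)$~\cite{Nishiyama}.

Verpoort, Simmons and Castelnovo~\cite{VSC} let the coupling depend on the
color of the bond. Their numerical phase diagram has a roughly cubic ordered
region bounded by three Ising sheets. These appear to merge in a $c=3/2$ point
at $\tanh J\simeq-0.25$. Between that point and $J=0$ the measured central
charge rises smoothly to $2$, which the authors note is forbidden for a line of
unitary fixed points. They left this regime as an open problem.

Here we prove that the order survives past the first two estimates and up to
and including $\tanh J=-1/4$, that is, $J=-0.2554\ldots$. We show that a
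$c=3/2$ end point is impossible, and we derive the phase diagram that replaces
it at weak coupling.

The proof of order starts from the Kac--Ward estimates of Kager, Lis and
Meester~\cite{KLM} and of Lis~\cite{Lis}. The idea of passing the Ising
threshold by counting small loops that obstruct long ones comes from work on
the loop O($n$) model~\cite{Taggi,GM}. Our bound on $c$ uses a quantized mean
height, analogous to the twist order parameter of spin chains~\cite{NT}.
Related anomaly bounds on $c$ assume a unique vacuum~\cite{KB}, whereas we allow
translation symmetry to remain broken at the transition.

Section~\ref{sec:model} defines the model and summarizes the results.
Section~\ref{sec:limits} treats the symmetric planes and the isotropic line, and
Sec.~\ref{sec:diagram} treats general weak couplings. We conclude in
Sec.~\ref{sec:concl}. The longer proofs are in the appendices.

\section{Model and summary of results}
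\label{sec:model}

\subsection{Model}

The chirality $\sigma_i=\pm1$ of a vertex is the parity of the counterclockwise
order of the colors $A,B,C$ around it. A coloring has weight
\begin{equation}
\exp\Big(\sum_{l=A,B,C}J_l\sum_{\langle ij\rangle_l}\sigma_i\sigma_j\Big),
\qquad x_l=\tanh J_l ,
\end{equation}
where $\langle ij\rangle_l$ runs over the bonds of color $l$. A bond is
ferromagnetic (FM) if $\sigma_i\sigma_j=1$ and AFM otherwise. The six colorings
with no FM bond are called columnar.

The plaquettes are the sites of a triangular lattice $\T$. Each edge of $\T$
inherits the color and the FM or AFM character of the bond it crosses. Orient
the edges counterclockwise around the up triangles. Integer heights
$h=(h_A,h_B,h_C)$ with zero sum are defined on the sites by the steps
\begin{equation}
(0,-1,1),\qquad(1,0,-1),\qquad(-1,1,0)
\label{eq:steps}
\end{equation}
along edges of color $A$, $B$ and $C$, respectively. Cyclic permutations of the
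colors permute the $h_l$, and the exchange $B\leftrightarrow C$ reverses $h_A$.

Each edge of $\T$ is the base of two triangles, whose apexes are second
neighbors. Given the heights on the base, an apex has two possible heights. The
edge is AFM exactly when its two apexes have the same height.

\subsection{Summary of results}

(1) On the isotropic line $x_l=x\le-1/4$, all three color exchanges are
spontaneously broken and long domain walls are exponentially rare
(Theorem~\ref{thm:order}). No Ising sheet meets this half-line.

(2) The order cannot vanish continuously along the isotropic line while the
correlations of height gradients stay bounded by $r^{-2-\epsilon}$
(Theorem~\ref{thm:mean}). A conformal end point must therefore have $c\ge2$.

(3) A correlation inequality (Theorem~\ref{thm:ineq}) excludes a stable $c=2$
phase from the whole half-plane $x_A\le0$, $x_B=x_C$.

(4) Take $J_A\ge J_B\ge J_C$ and approach the origin along a fixed direction.
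The $c=2$ phase is a cone that lies in the octant $J_l\ge0$ and contains the
sector $J_A=J_B\ge J_C\ge0$. Outside this cone the phases are
\begin{center}
\begin{tabular}{ll}
\hline
$J_A>J_B$ & paramagnetic, three states\\
$J_A=J_B>J_C$ & critical, $c=1$\\
$J_A=J_B=J_C<0$\quad{} & columnar, six states\\
\hline
\end{tabular}
\end{center}
As in Ref.~\onlinecite{VSC}, ``paramagnetic'' means that $BC$ hexagons select a
sublattice but have disordered orientations. The columnar phase is a spike of
width $|J|^{1+3/\sqrt{10}}$. On its axis the correlation length obeys
$\ln\xi\propto|J|^{-3/5}$.

The three theorems are proved on the lattice. The statements about $c$ in (2)
and (3) follow from them by standard conformal field theory (CFT). Result (4)
is an RG derivation, whose inputs are stated in Sec.~\ref{sec:flow}.

\section{Symmetric limits}
\label{sec:limits}

\subsection{The $x_B=x_C$ plane}
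\label{sec:plane}

The $BC$ loops are the level lines of $h_A$. Call a site even or odd according
to the parity of $h_A$. The parities depend only on the positions of the loops.
The two colorings of a loop correspond to the two values of
\begin{equation}
\tau=h_A(\text{odd side})-h_A(\text{even side})=\sin\pi\tilde h_A ,
\end{equation}
where $\tilde h_A$ is the average of $h_A$ over the two sides.

The apex rule has two consequences. First, a $B$ or $C$ edge is FM exactly when
its apexes have opposite parity, whatever the $\tau$'s. Second,
$\sigma_i\sigma_j=-\tau_i\tau_j$ across an $A$ bond, where $\tau_i$ belongs to
the loop through $i$. For $J_B=J_C$ and fixed loops, the $\tau$'s therefore
form an Ising model with coupling $-J_A$ on each $A$ bond. Its lack of
frustration for $J_A<0$ was noted in Ref.~\onlinecite{VSC}.

Consider a finite, simply connected patch whose dangling bonds all have color
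$A$, and two bonds $e,f$ in it. Let $G_{\rm loop}$ be the probability that they
lie on the same $BC$ loop. Let $G_\tau=\langle\tau_e\tau_f\rangle$, with
$\tau=0$ on $A$ bonds. Finally, let $G_{\rm def}=Z_{ef}/Z$, where $Z_{ef}$ sums
over colorings in which each of $e,f$ is half $B$ and half $C$. These two defect
bonds are weighted by the same parity rule as other $B$ and $C$ bonds.

\begin{theorem}
\label{thm:ineq}
If $J_B=J_C$ and $J_A\le0$, then $G_{\rm def}\le G_{\rm loop}\le G_\tau$. Both
relations are equalities when $J_A=0$.
\end{theorem}

\begin{proof}
Fix the loops. Then $\langle\tau_e\tau_f\rangle$ equals $1$ if $e,f$ share a
loop, and is otherwise non-negative by Griffiths' first
inequality~\cite{Griffiths}. This gives the second relation.

The spin $\tau$ changes sign at a defect, so only loop configurations with
$e,f$ on one loop contribute to $Z_{ef}$. Give the two arcs of that loop
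separate spins $\tau',\tau''$. The terms with $\tau'=-\tau''$ make up the
contribution to $Z_{ef}$, and those with $\tau'=\tau''$ the contribution to $Z$.
The first relation thus follows from $\langle\tau'\tau''\rangle\ge0$. At $J_A=0$
distinct spins are independent, which gives equality.
\end{proof}

Suppose the system is described by two free bosons, and let $X_l$ be the scaling
dimension of the locking potential $\cos2\pi h_l$. On this plane $h_A$ decouples
from $h_B-h_C$ by symmetry. The operator $\sin\pi h_A$ has dimension $X_A/4$. A
defect is a vortex around which $h_A$ changes by $2$, and has dimension $1/X_A$.
Theorem~\ref{thm:ineq} requires $1/X_A\ge X_A/4$, that is,
\begin{equation}
X_A\le2\quad(J_A\le0),\qquad X_A=2\quad(J_A=0).
\end{equation}
The interior of the $c=2$ phase has all $X_l>2$, so it misses the half-plane
$J_A\le0$. This conclusion is not restricted to weak coupling.

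\subsection{The isotropic line: $x\le-1/4$}

Now let all couplings equal $J$, so that each FM edge has relative weight
\begin{equation}
a=e^{2J}=\frac{1+x}{1-x}.
\end{equation}
The FM edges of color $A$ are the domain walls of $\tau$. At most three $A$
edges meet at a site, so these walls are disjoint cycles on $\T$. The same holds
for $B$ and $C$. We call all these cycles \emph{contours}.

Let $\Omega$ be a parallelogram with sides along the axes of $\T$. We fix the
heights to those of a columnar state on its boundary and outside it.

\begin{theorem}
\label{thm:order}
For each $x\le-1/4$ there are $C<\infty$ and $\rho<1$, independent of $\Omega$,
such that two sites at distance $r$ lie on a common contour with probability at
most $C\rho^r$. Moreover, there is a local observable $\chi_i=\pm1$, odd under
every exchange of two colors, such that $\langle\chi_i\chi_j\rangle\ge1/2$ for
all $i$, $j$ and $\Omega$.
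\end{theorem}

The first statement is proved in App.~\ref{app:order}, and the mechanism is as
follows. With the $BC$ loops fixed, the $A$ contours are small for
$a<1/\sqrt3$, which is the Ising threshold $x=-0.268$. But the loops fluctuate
too, and a contour prevents the plaquettes on its path from being recolored.
This loss of entropy extends the bound to $a=3/5$.

The second statement follows from the first. Let $s_i=\pm\sigma_i$ be the
staggered chirality, which changes sign exactly across contours. Put
$\chi_i=s_i(-1)^{N_i}$, where $N_i$ counts the contours of diameter at most $R$
that surround $i$. A color exchange reverses $s_i$ and preserves $N_i$. Unless a
larger contour surrounds $i$, $\chi_i$ equals the boundary value of $s$. The
probability of such a contour is at most a constant times
$\sum_{r\ge R}r^4\rho^r$, which is below $1/8$ for large $R$. Hence
$\langle\chi_i\chi_j\rangle\ge1/2$.

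\subsection{The isotropic line: possible end points}

The value $x\simeq-0.25$ of Ref.~\onlinecite{VSC} is approximate, so one may ask
whether a $c=3/2$ point could lie further along the line. The obstruction is
that the mean height of a columnar state is $\pm(\frac13,\frac13,\frac13)$
modulo integers, and this value cannot change continuously.

A columnar coloring is invariant under the translations that preserve the three
sublattices of $\T$, generated by vectors $b_1,b_2$. It is also invariant under
an operation $\mathcal R$ that combines a translation by one site with a cyclic
permutation of the colors. Define the increments
$\Delta_{l,j}(p)=h_l(p+b_j)-h_l(p)$.

\begin{theorem}
\label{thm:mean}
Let $\mu_s$, $0\le s\le1$, be probability measures on colorings of the infinite
lattice, with local averages continuous in $s$ and with $\mu_0$ a columnar
coloring. Suppose that for $s<1$ they are invariant and ergodic under
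$b_1,b_2$, invariant under $\mathcal R$, and satisfy
\begin{equation}
|\langle\Delta_{l,j}(p)\Delta_{l,k}(q)\rangle|\le K(1+|p-q|)^{-2-\epsilon}
\label{eq:decay}
\end{equation}
with $K,\epsilon>0$ independent of $s$. Then $\mu_1$ is not invariant under any
exchange of two colors.
\end{theorem}

The proof is in App.~\ref{app:mean}. Now suppose that the columnar order
vanishes at a continuous transition described by a unitary CFT with discrete
spectrum. As usual in scaling theory, correlations on the ordered side are
bounded by the critical power law. Since Eq.~\eqref{eq:decay} must fail, the
increments contain a scaling field of dimension at most $1$.

This field cannot be a scalar, because the increments are curl-free. Unitarity
then forces it to be a sum of chiral currents of dimension $1$. Let $j_l$ be the
current contained in the increments of $h_l$, for a chirality where it is
nonzero. The three $j_l$ are real and sum to zero. They are permuted cyclically
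by $\mathcal R$, so they span a two-dimensional space. Their charges commute,
since they descend from the conserved numbers of bonds of each color in a row.

Two such currents generate two free bosons, and the rest of a unitary theory has
non-negative central charge. Therefore
\begin{equation}
c\ge2 .
\end{equation}
This excludes both three Ising theories and the supersymmetric SU(2)$_2$ theory.
It does not affect the individual Ising sheets, where $\mathcal R$ is not a
symmetry and the mean height is free to move.

\section{The phase diagram at weak coupling}
\label{sec:diagram}

\subsection{Flow equations and bare couplings}
\label{sec:flow}

Near $J_l=0$ we use the height description~\cite{Huse,Kondev}. Translations
require the action to be periodic under integer shifts of $h$. The twofold
lattice rotation sends $h\to-h$ and forbids sines. Keeping the marginal terms
gives
\begin{equation}
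S=S_{\rm Gauss}-\frac1{2\pi}\sum_ly_l\int d^2r\,\cos2\pi h_l .
\label{eq:action}
\end{equation}
We parametrize the three entries of the stiffness matrix by $t_l=2-X_l$.

Let $O_l=\sqrt2\cos2\pi h_l$, and let $M_l\propto\partial h_l\bar\partial h_l$
have unit norm. The free-boson operator product coefficients are $2$ for
$O_lO_lM_l$, $1/2$ for $O_lO_lM_{l'}$ with $l'\ne l$, and $1/\sqrt2$ for
$O_AO_BO_C$. The standard one-loop formula~\cite{Cardy} then gives
\begin{align}
\dot t_A&=y_A^2+\tfrac14(y_B^2+y_C^2),\nonumber\\
\dot y_A&=t_Ay_A+\tfrac12y_By_C,
\label{eq:flow}
\end{align}
and cyclic permutations. The dot denotes a derivative with respect to the
logarithm $\ell$ of the length scale. For equal couplings these reduce to the
equations of Ref.~\onlinecite{CPC}.

The non-interacting model lies on the SU(3) line $t_l=y_l=g$, where
$\dot g=\frac32g^2$. It is critical, so $g\le0$. Its transfer matrix belongs to
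the commuting family of the SU(3) Heisenberg chain~\cite{Reshetikhin}, whose
logarithmic corrections correspond to $g<0$~\cite{IK}. Departures from this line
are measured by $u_l=t_l-y_l$, which obey
\begin{equation}
\dot u_A=-y_Au_A+\tfrac14(y_B-y_C)^2 .
\label{eq:u}
\end{equation}
To linear order each $u_l$ grows as $\ell^{2/3}$, and the other three modes
decay.

Theorem~\ref{thm:ineq} fixes how the lattice couplings enter. By color symmetry
the bare value is $u_A=-\kappa J_A+\kappa'(J_B+J_C)$ to first order. The running
dimension of a defect is $\frac12+\frac14t_A$, and that of $\sin\pi h_A$ is
$\frac12-\frac14t_A+\frac12y_A$. Hence
\begin{equation}
\frac{d}{d\ell}\ln\frac{G_\tau}{G_{\rm def}}=u_A .
\end{equation}
The integral of $\ell^{2/3}$ diverges, so it cannot be offset by short-distance
amplitudes. The equality case of the theorem thus gives $\kappa'=0$, and the
inequality gives $\kappa\ge0$:
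\begin{equation}
u_l=-\kappa J_l+O(J^2).
\label{eq:bare}
\end{equation}

We make two customary assumptions. The amplitude $\kappa$, which no symmetry
forbids, does not vanish accidentally. Also, when the flow runs to strong
coupling, the heights lock at the minima of the dominant cosines.

\subsection{Classification of the phases}

Let $J_A\ge J_B\ge J_C$. We show in App.~\ref{app:flow} that a trajectory has
one of two fates. It may converge to $y_l=0$ with all $t_l\le0$, which is the
$c=2$ phase. This requires all $J_l\ge0$, and it does happen for
$J_A=J_B\ge J_C\ge0$. Otherwise it runs away, with $(y_A,y_B,y_C)$
asymptotically a positive multiple of one of
\begin{equation}
\begin{array}{rl}
{\rm I}:&(0,0,-1),\\
{\rm II}:&(1,-1,-1),\\
{\rm III}:&(-1,-1,-1).
\end{array}
\end{equation}
Since Eq.~\eqref{eq:flow} is homogeneous, the fate at small $J$ depends only on
the direction of $(J_A,J_B,J_C)$.

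Ray III is reached only for equal negative couplings. Its minima are
$h=\pm(\frac13,\frac13,\frac13)$ modulo integers. Each gives three states
related by translation, so this is the columnar phase.

Ray II can be reached only if $J_A>J_B$. Its minimum is $h=(0,\frac12,\frac12)$.
By Eq.~\eqref{eq:steps}, this is the mean height of a sublattice of $BC$
hexagons with random orientations, which is the paramagnetic phase.

On ray I, $h_C$ locks at $\frac12$. The other component keeps its stiffness as
$J\to0$, and feels the potential $-(y_A-y_B)\cos2\pi h_A$. The charge vectors of
$h_A$ and $h_C$ make an angle of $120^\circ$, so this operator now has dimension
\begin{equation}
X_\perp=2\sin^2120^\circ=\tfrac32 .
\end{equation}
If $J_A>J_B$, then $y_A>y_B$ and the system again locks at
$(0,\frac12,\frac12)$. If $J_A=J_B$, the operator is absent. Its second harmonic
has dimension $6$, so one boson stays massless and $c=1$. This establishes the
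table in Sec.~\ref{sec:model}.

In particular, on the axis $x_B=x_C=0$ the value $c=2$ is confined to the origin.
Small negative $x_A$ gives $c=1$, and small positive $x_A$ gives the
paramagnetic phase.

The dimension $X_\perp$ also explains the thick $c=1$ wings reported in
Ref.~\onlinecite{VSC}. A $c=1$ sheet has no thickness where $X_\perp<2$, and
opens into a volume where $X_\perp>2$. At $x_A=x_B=0$, $x_C=-1$ the $C$ bonds are
non-interacting dimers with height $\phi=h_A-h_B$. Their $r^{-2}$ correlations
mean that $e^{2\pi i\phi/3}$ has dimension $1$. With $h_C$ locked,
$e^{2\pi ih_A}\propto e^{i\pi\phi}$, so $X_\perp=9/4$. The sheet must therefore
open between this point and the origin.

\subsection{The columnar spike}

On the isotropic line put $v=-(3y+2t)$. Then
\begin{equation}
\dot u=-yu,\qquad\dot v=\tfrac32yv,\qquad y=-\tfrac15(2u+v),
\end{equation}
so $u^3v^2$ is conserved. Define $m>0$ by $|u^3v^2|=4m^5$. By
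Eq.~\eqref{eq:bare}, $m\propto|J|^{3/5}$. For $J>0$ the flow ends at $y=0$ with
$X=2+m$. For $J<0$ the couplings shrink to order $m$ and then diverge at
\begin{equation}
\ln\xi\simeq\int_0^\infty\frac{5\,du}{u(2u+v)}=\frac{\pi}{m\sin(2\pi/5)} .
\label{eq:xi}
\end{equation}
The exponent $3/5$ is the one that Itoi and Kato found for a different
perturbation of the SU(3) chain~\cite{IK}. Eliminating $m$ gives a relation
without free parameters,
\begin{equation}
\lim_{J\to0^+}\,[X(J)-2]\,\ln\xi(-J)=\frac{\pi}{\sin(2\pi/5)} .
\end{equation}

Now add a small anisotropy $\delta J=J_A-J_B>0$ at $J<0$. The differences
$d_1=y_A-y_B$ and $d_2=t_B-t_A$ stay positive (App.~\ref{app:flow}). By
homogeneity, they are of order $m\,\delta J/|J|$ when the couplings are of order
$m$. The flow then follows ray III, where $y=-\frac23t$ and $\dot t=\frac23t^2$,
and
\begin{equation}
\begin{pmatrix}\dot d_1\\ \dot d_2\end{pmatrix}
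=t\begin{pmatrix}4/3&2/3\\1&0\end{pmatrix}
\begin{pmatrix}d_1\\ d_2\end{pmatrix}.
\end{equation}
A positive vector has nonzero weight on the leading eigenvector, whose
eigenvalue is $(2+\sqrt{10})/3$. Thus
\begin{equation}
\frac{d_{1,2}}{t}\sim\frac{\delta J}{|J|}\Big(\frac tm\Big)^{\sqrt{10}/2}.
\end{equation}
The system is columnar if this ratio is still small when $t\sim1$. If it reaches
order one much earlier, the flow turns to ray I or II. The width of the columnar
phase is therefore
\begin{equation}
\delta J\sim|J|\,m^{\sqrt{10}/2}\sim|J|^{1+3/\sqrt{10}} .
\end{equation}
The sheets that bound it meet tangentially at the non-interacting point.

Finally, consider a cylinder of circumference $L\ll\xi$. Third-order conformal
perturbation theory~\cite{LC}, with the coefficients above, gives
\begin{equation}
c_{\rm eff}=2-\tfrac38W,\qquad W=\sum_lt_ly_l^2+y_Ay_By_C ,
\label{eq:ceff}
\end{equation}
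evaluated at $\ell=\ln L$. As a check, on the SU(3) line this is the known
$2+4/(9\ln^3L)$~\cite{IK}. At fixed $L$, $c_{\rm eff}$ varies smoothly with $J$.
Its drift with $\ln L$ is one order higher in the couplings than its deviation
from $2$. A massive system thus imitates a line of varying central charge up to
the exponentially large length~\eqref{eq:xi}.

\section{Conclusions}
\label{sec:concl}

We have proved that the isotropic model is ordered for $x\le-1/4$. This range
contains the published estimates of the
transition~\cite{Cirillo,Nishiyama,VSC}. Under standard scaling assumptions the
order cannot end at a $c=3/2$ point anywhere on the line. At weak coupling the
ordered phase is a narrow spike that ends at $J=0$, and the varying central
charge is a crossover inside it.

We have not proved order on the whole interval $-1/4<x<0$. The RG analysis
covers only its upper end, and Eq.~\eqref{eq:ceff} is not quantitative where
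$c_{\rm eff}$ is near $3/2$. An intermediate phase remains logically possible,
but the system would have to leave the ordered phase and then re-enter it. We
conjecture that the order persists for every $x<0$.

\appendix

\section{Proof of the contour bound}
\label{app:order}

\subsection{Contours on a fixed graph}

Let $G$ be a finite subgraph of $\T$ in which no two edges meet at $60^\circ$.
Give its sites weights $0<k_v\le1$ and its edges weights
$\omega_{uv}=\sqrt{k_uk_v}$. Let $Z$ be the total weight of the subgraphs with
all degrees even. These are families of disjoint cycles, with a factor $k_v$ for
each visited site. Let $Z_{pq}$ be the total weight of the subgraphs with odd
degree exactly at $p$ and $q$. We use two standard facts.

(F1) $Z_{pq}/Z$ is the two-point function of an Ising ferromagnet on the sites
of $G$. It decreases when sites are deleted~\cite{Griffiths}. It also bounds the
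probability that $p,q$ lie on one cycle, because the cycles can be sampled as a
subgraph of the corresponding random-cluster configuration~\cite{GJ}.

(F2) Let $Z(D)$ be the value of $Z$ after a set $D$ of sites is deleted. Then
$Z(D\cup D')Z(D\cap D')\ge Z(D)Z(D')$. To see this, view the cycles as domain
walls of an Ising ferromagnet on the faces of $G$. Deleting a site makes some
couplings infinite. The ratio $Z(D\cup\{u\})/Z(D)$ is the probability that the
spins around $u$ agree, which increases with $D$ by Griffiths' second inequality.

\begin{lemma}
Let $\rho<1$. If $k_v\le\rho$ at all sites and $k_v\le\rho/\sqrt3$ at sites of
degree three, then $Z_{pq}/Z\le9\rho^{|p-q|}/(1-\rho)$.
\end{lemma}

\begin{proof}
We follow Refs.~\onlinecite{KLM,Lis}. For directed edges, let
$\Lambda_{ee'}=\omega_ee^{i\vartheta/2}$ if $e'$ continues $e$ without
backtracking and turns by $\vartheta$, and let $\Lambda_{ee'}=0$ otherwise. For a
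graph drawn in the plane, the Kac--Ward formula~\cite{KLM} states that
$\det(1-\Lambda)$ is the square of the sum over even subgraphs, taken with a
factor $-1$ for each crossing of two edges.

A diagonal conjugation replaces $\omega_e$ in $\Lambda$ by $k_v$, where $v$ is
the head of $e$. The matrix then has one block for each site, linking incoming
to outgoing edges. At degree two the block has norm $k_v$. At degree three it is
$k_v$ times the Hermitian circulant with first row
$(0,e^{i\pi/6},e^{-i\pi/6})$, whose eigenvalues are $0,\pm\sqrt3$. Hence
$\|\Lambda\|\le\rho$, and this remains true if some $\omega_e$ change sign.

Add an edge of weight $\varepsilon$ from $p$ to $q$, drawn as a simple broken
line that avoids other sites. Reverse the sign of $\omega_e$ each time it
crosses $e$. The formula now reads
$(Z'+\varepsilon Z_{pq})^2=\det(1-\Lambda_\varepsilon)$, where $Z'$ is $Z$ with
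the signed weights, so that $0<|Z'|\le Z$. At first order in $\varepsilon$,
$-2Z_{pq}/Z'$ is the sum over closed walks that use the new edge once. There are
two orientations, and at most nine choices for the first and last edges in $G$.
For each choice, the walks with $n$ edges in $G$ contribute at most $\rho^n$ in
modulus. Summing over $n\ge|p-q|$ gives the claim.
\end{proof}

\subsection{Reformulation}

Let $a\le3/5$ and $z=a^6$. We bound the $A$ contours that run through even
sites. The argument is the same for odd sites and for the other colors.

By Sec.~\ref{sec:plane}, a coloring is equivalent to the following data:
\begin{itemize}
\item the set $V$ of even sites, which is fixed except in the interior of
$\Omega$ and contains one or two corners of every triangle;
\item a family $\eta$ of disjoint cycles in $V\cap\Omega$;
\item a family of disjoint cycles in $\Omega\setminus V$.
\end{itemize}
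We condition on the last family, the odd contours. The weight of $(V,\eta)$ is
then $w(V)a^{|\eta|}$, where $w(V)$ has a factor $a$ for each second-neighbor
pair of opposite parity. Making an even site odd multiplies $w$ by $za^{-2n}$,
where $n$ is the number of its odd second neighbors.

Each site has three out-neighbors and three in-neighbors, which alternate around
it. Consider an interior site of $\Omega$ that is not on an odd contour. It is of
\emph{type O} if its out-neighbors are even and its in-neighbors are odd, and of
\emph{type I} in the opposite case. The parity of such a site can be changed
freely unless $\eta$ visits it.

Two sites of the same type are never adjacent, since a common neighbor would
have to be both even and odd. It follows that changing the parities of sites of
one type does not change the set of sites of that type.

Write $O(V)$ and $I(V)$ for the even sites of each type. They are exactly the
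sites of degree three in the graph induced on $V\cap\Omega$. Indeed, a boundary
site has only up to four consecutive neighbors in $\Omega$, and so has degree at
most two. Let $m_v=0$ if $\eta$ visits $v$, and $m_v=1$ otherwise.

\subsection{Summation over sites of type O}

We use auxiliary bonds in the manner of Edwards and Sokal~\cite{ES}. Link each
pair of odd second neighbors independently with probability $1-a^2$. Let $M$ be
the set of odd type O sites that have no link, and put $V_1=V\cup M$. Let $Q(V)$
be the probability that $M$ is empty.

Conversely, take any $V_1$ and any $M\subset O(V_1)$. Let $n$ count the pairs of
odd second neighbors that touch $M$ in the configuration $V=V_1\setminus M$.
Then $w(V)=w(V_1)z^{|M|}a^{-2n}$. The linking applied to $V$ produces exactly
$M$ with probability $a^{2n}Q(V_1)$. The factors $a^{\pm2n}$ cancel. Summing
over the sets $M$ that avoid $\eta$, we find that $(V_1,\eta)$ has weight
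\begin{equation}
w(V_1)Q(V_1)\,a^{|\eta|}\prod_{v\in O(V_1)}(1+zm_v).
\label{eq:stage1}
\end{equation}

We also need the following bound, valid for every $u\in I(V_1)$:
\begin{equation}
w(V_1\setminus u)\,Q(V_1\setminus u)\ge z\,w(V_1)\,Q(V_1).
\label{eq:ratio}
\end{equation}
Suppose that making $u$ odd creates $r$ new odd sites of type O. Each such site
$y$ is an out-neighbor of $u$. The other two in-neighbors of $y$ are odd second
neighbors of $u$, and they are different for different $y$. Hence $w$ is
multiplied by at least $za^{-4r}$.

The other two out-neighbors of $u$ are odd second neighbors of $y$, so $y$ has a
link with probability at least $1-a^4$. No previously available link is lost.
Increasing events of independent variables are positively
correlated~\cite{Harris}, so $Q$ is multiplied by at least $(1-a^4)^r$. Since
$1-a^4\ge a^4$, Eq.~\eqref{eq:ratio} follows.

\subsection{Summation over sites of type I}

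Obtain $V_2$ from $V_1$ by making all type I sites even, and condition on $V_2$.
Write $O=O(V_2)$ and $I=I(V_2)$. Then $V_1=V_2\setminus D$, where $D$ is an
arbitrary subset of $I$ avoided by $\eta$.

Let $j_v$ be the number of neighbors of $v\in O$ that lie in $D$. The set
$O(V_1)$ consists of the $v$ with $j_v=0$, and $m_v=1$ whenever $j_v\ge2$. The
product in Eq.~\eqref{eq:stage1} is therefore
\begin{equation}
\prod_{v\in O}(1+zm_v)^{1-j_v}\,(1+z)^{\max(j_v-1,0)} .
\label{eq:prod}
\end{equation}
It contains one factor $(1+zm_v)^{-1}$ for each adjacent pair $u\in D$, $v\in O$.
We split each such factor into two positive terms,
\begin{align}
\frac1{1+zm_v}&=\theta+\frac{z\,(\sqrt3)^{1-m_v}}{(1+z)(\sqrt3-1)},
\label{eq:split}\\
\theta&=\frac{1-z/(\sqrt3-1)}{1+z},\nonumber
\end{align}
as one checks for $m_v=0,1$. For $z\le(3/5)^6=0.046656$ we have $\theta>0.89$,
so $\theta^3>0.7$. Put $z'=0.7z$.

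Expand the product, and condition on the set of pairs $(u,v)$ for which the
second term is chosen. The sites $u$ in these pairs must belong to $D$, and we
delete them from the graph and from $I$. Each site $v$ in such a pair gains a
factor $\sqrt3$ when visited, but it now has degree at most two. If it belongs to
several pairs, it cannot be visited and we delete it as well.

The remaining variables $(D,\eta)$, with $\eta$ avoiding $D$, have weight
$F(D)\prod_{v\in\eta}k_v$. Here $k_v=a/(1+z)$ on $O$, multiplied by $\sqrt3$ at
the sites just described, and $k_v=a$ elsewhere. The function $F$ collects $wQ$,
the powers of $\theta$, and the last factor of Eq.~\eqref{eq:prod}, which
increases with $D$. Each $u$ has at most three neighbors in $O$, so
Eq.~\eqref{eq:ratio} gives
\begin{equation}
F(D\cup\{u\})\ge z\theta^3F(D)\ge z'F(D).
\label{eq:F}
\end{equation}

We next balance the weights of the two types. A site of degree at least two is
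a source, a sink, or a point where a contour goes straight through. Sites of $O$
are sources and sites of $I$ are sinks. Every cycle visits equally many sources
and sinks. We may therefore multiply $k_v$ by $\gamma$ at sources and by
$1/\gamma$ at sinks. Choose
\begin{equation}
\gamma^2=\frac{1+z}{1+z'},\qquad\rho^2=\frac{3a^2}{(1+z)(1+z')} .
\end{equation}
The difference $(1+z)(1+z')-3a^2$ decreases with $a$ on $[0,3/5]$. At $a=3/5$
it equals $1.08083\ldots-1.08>0$. Hence $\rho<1$. The weights are now
\begin{itemize}
\item $\rho/\sqrt3$ on $O$, or $\rho$ at the sites that gained $\sqrt3$;
\item $(1+z')\rho/\sqrt3$ on $I$;
\item at most $a\gamma<\rho$ at all other sites.
\end{itemize}
They are all below $1$, so (F1) and (F2) apply.

The distribution of $D$ is $\nu(D)\propto F(D)Z(D)$. Compare it with
$\nu'(D)\propto z'^{|D|}Z(D)$. By Eq.~\eqref{eq:F} and (F2),
\begin{equation}
\nu(D\cup D')\,\nu'(D\cap D')\ge\nu(D)\,\nu'(D') .
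\end{equation}
Under this condition, Holley's inequality~\cite{Holley} states that the average
of a decreasing function of $D$ under $\nu$ is at most its average under $\nu'$.
By (F1), the probability that $p,q$ lie on one cycle of $\eta$ is thus at most
\begin{equation}
\sum_D\nu'(D)\frac{Z_{pq}(D)}{Z(D)}
=\frac{\sum_Dz'^{|D|}Z_{pq}(D)}{\sum_Dz'^{|D|}Z(D)} .
\end{equation}

The sums over $D$ can now be done. Each unvisited site of $I$ gives a factor
$1+z'$. This amounts to dividing $k_v$ by $1+z'$ on $I$, up to a total factor of
at most $1+z'$ from the sites $p$ and $q$. Every site of degree three then has
weight $\rho/\sqrt3$, and every other site has weight at most $\rho$. By the
Lemma, the probability is at most $10\rho^{|p-q|}/(1-\rho)$. This bound does not
depend on anything we conditioned on, which proves Theorem~\ref{thm:order}.

\section{Quantization of the mean height}
\label{app:mean}

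We prove Theorem~\ref{thm:mean}, taking $\epsilon<1$ without loss of generality.
Translation invariance and Eq.~\eqref{eq:decay} extend to $s=1$ by continuity.
Fix a color $l$ and a sublattice, identified with $\mathbb Z^2$ through
$b_1,b_2$.

Let $S_{jk}(\mathbf k)$ be the Fourier transform of the correlations in
Eq.~\eqref{eq:decay}. It is H\"older continuous with exponent $\epsilon$,
uniformly in $s$. Put $\delta_j=e^{ik_j}-1$. The increments are curl-free, so
$S_{jk}=\delta_j\bar\delta_k\,\Sigma(\mathbf k)$ for $\mathbf k\ne0$, with
$\Sigma\ge0$. In particular, $S_{jj}$ vanishes on the axis $k_j=0$, and by
continuity at the origin. Hence $S_{11}+S_{22}\le K'|\mathbf k|^\epsilon$ and
\begin{equation}
\Sigma(\mathbf k)\le K''|\mathbf k|^{\epsilon-2},
\end{equation}
which is integrable.

For any finitely supported $f$ with zero sum, $\sum_pf(p)h_l(p)$ is a linear
combination of increments. Its mean square is
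$\int|\hat f|^2\,\Sigma\,d^2k/(2\pi)^2$. Take $f$ to be the difference of two
normalized averages over square blocks. As both blocks grow, $\hat f$ stays
bounded and tends to zero at every $\mathbf k\ne0$. By dominated convergence, the
block averages of $h_l$ converge in mean square, uniformly in $s$. The limit does
not depend on the position of the block.

Let $\bar h_l$ be the average of these limits over the three sublattices. The
phase $e^{2\pi i\bar h_l}$ does not depend on the integer constant in the
definition of $h$. It is a limit of local observables, uniformly in $s$.
Therefore $\zeta_l(s)=\langle e^{2\pi i\bar h_l}\rangle$ is continuous on
$[0,1]$.

For $s<1$ the phase is translation invariant, so by ergodicity it equals
$\zeta_l(s)$ almost surely. Invariance under $\mathcal R$ makes the three
$\zeta_l$ equal, and $\sum_l\bar h_l=0$ gives $\zeta_l^3=1$. By continuity,
$\zeta_l(1)=\zeta_l(0)=e^{\pm2\pi i/3}$. Invariance of $\mu_1$ under the exchange
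that reverses $h_l$ would make $\zeta_l(1)$ real, which is a contradiction.

\section{Analysis of the flow}
\label{app:flow}

\subsection{Ordering of the couplings}

For the pair $A,B$, define $d_1=y_A-y_B$, $d_2=t_B-t_A$, $d_3=-(y_A+y_B)$ and
$\bar t=(t_A+t_B)/2$. Equation~\eqref{eq:flow} gives
\begin{align}
\dot d_1&=(\bar t-\tfrac12y_C)\,d_1+\tfrac12d_2d_3,\nonumber\\
\dot d_2&=\tfrac34d_1d_3,\label{eq:cone}\\
\dot d_3&=(\bar t+\tfrac12y_C)\,d_3+\tfrac12d_1d_2.\nonumber
\end{align}
Once the three $d$'s are positive, they remain so.

Near the SU(3) line, $d_3\simeq-2g>0$. The growing mode has $d_2=\frac32d_1$, and
$d_1+d_2=u_B-u_A$ has the sign of $J_A-J_B$. For $J_A>J_B$ the flow therefore
enters the positive region after the decaying mode has died out. For $J_A=J_B$
we have $d_1=d_2=0$ and $d_3>0$ throughout. Applying this to all pairs gives, for
$J_A\ge J_B\ge J_C$,
\begin{equation}
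y_C\le y_B\le-|y_A|,\qquad t_A\le t_B\le t_C,\qquad y_C<0 .
\label{eq:order}
\end{equation}

\subsection{Bounded trajectories}

With $W$ from Eq.~\eqref{eq:ceff}, the flow is
$\dot y_l=\frac12\partial W/\partial y_l$ and
$\dot t_l=\sum_{l'}(\frac34\delta_{ll'}+\frac14)\,\partial W/\partial t_{l'}$.
This is a gradient flow in a constant positive metric. Since $W$ is a homogeneous
cubic, the direction of $(t,y)$ follows the gradient flow of $W$ on the unit
sphere, after a change of time variable. The norm of $(t,y)$ increases exactly
when $W>0$. We use the theorem that bounded trajectories of analytic gradient
flows converge~\cite{Loj}.

If $W\le0$ forever, the trajectory is bounded and converges to a fixed point,
where $y=0$. By Eq.~\eqref{eq:order}, $d\ln|y_C|/d\ell\ge t_C-\frac12|y_C|$. The
limit of $t_C$ therefore cannot be positive. The $t_l$ never decrease, so all
$t_l\le0$ at all times.

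Suppose in addition that some $J_l<0$. By Eqs.~\eqref{eq:u} and \eqref{eq:bare},
$u_l$ stays positive. Then $y_l<t_l\le0$, so $u_l$ increases. This contradicts
$\lim u_l=\lim t_l\le0$. A bounded trajectory thus requires all $J_l\ge0$.

\subsection{Runaway trajectories}

If $W$ becomes positive, the direction converges to an outgoing invariant ray.
Normalize the ray by $\dot t_l=t_l$ and $\dot y_l=y_l$. With $N=\sum_ly_l^2$ and
$P=y_Ay_By_C$, we have
\begin{equation}
t_l=\tfrac34y_l^2+\tfrac14N,\qquad3y_l^4-(4-N)y_l^2+2P=0 .
\end{equation}
If one $y_l$ vanishes, Eq.~\eqref{eq:flow} forces a second to vanish.

Otherwise the three $y_l^2$ are roots of one quadratic. Suppose they take two
distinct values, $Y$ twice and $Y'$ once. The sum and product of the roots give
$5Y+4Y'=4$ and $3YY'=2Y\sqrt{Y'}$. Then $Y=Y'=4/9$, a contradiction. So the
$|y_l|$ are equal, with value $2/3$ if $P>0$ and $1$ if $P<0$. Only rays I, II
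and III are compatible with Eq.~\eqref{eq:order}.

On ray III, $t_l=\frac32$ and $y_l=-1$. There Eq.~\eqref{eq:cone} gives
\begin{equation}
\dot d_1+\tfrac12\dot d_2=\tfrac{11}4d_1+d_2\ge2\,(d_1+\tfrac12d_2),
\end{equation}
while the norm grows at rate $1$. A positive anisotropy therefore grows relative
to the norm near this ray, so only isotropic trajectories converge to it. Ray II
has $y_A\ne y_B$ and so requires $J_A>J_B$.

Finally, let $J_A=J_B\ge J_C\ge0$. The bare $u_C$ is not positive, and for
$J_C=0$ it vanishes by Theorem~\ref{thm:ineq}. Since $y_A=y_B$,
Eq.~\eqref{eq:u} keeps $u_C\le0$. Hence $t_C\le y_C<0$ at all times. Every
outgoing ray has $t_C>0$, so these trajectories are bounded.

\end{document}
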